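\documentclass{llncs}
\usepackage{cite,hyperref}
\usepackage{amsmath,amsfonts}
\usepackage{microtype}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}
\title{Minimum Rooted Cycle Bases from a Shortest Path Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\pagestyle{plain}

\begin{abstract}
A cycle basis of an undirected graph is rooted if each of its cycles passes through one given edge. Eppstein, McCarthy, and Parrish proved that a rooted cycle basis of minimum weight can be found in polynomial time. We give a short proof of this theorem. Grow a shortest path tree from an endpoint of the root edge, and for each edge outside the tree take a shortest rooted cycle through it, preferring cycles with fewer non-tree edges. We show by a single shortcutting argument that these cycles form a minimum weight rooted cycle basis, and that this basis is weakly fundamental. The resulting algorithm is deterministic and matches the previous randomized time bound of $O(mn+n^2\log n)$. Additionally, we show that a known disjoint paths algorithm reduces the time to $O(m\log n)$ plus the size of the output.
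\end{abstract}

\section{Introduction}

A \emph{rooted cycle basis} of an undirected graph is a basis for its cycle space consisting of simple cycles that all pass through one given edge, the root. In this paper we give a simple proof that a rooted cycle basis of minimum total weight can be constructed efficiently.

These bases were introduced by Eppstein, McCarthy, and Parrish~\cite{EppMcCPar-JGAA-17} for the analysis of mechanical linkages, where a rooted basis supplies a non-redundant system of equations for the motion of the linkage, and shorter cycles give simpler equations. Their main theorem concerns a biconnected graph with $n$ vertices, $m$ edges, and positive edge weights. It states that a minimum weight rooted cycle basis can be found in randomized expected time $O(mn+n^2\log n)$, or deterministically with a polylogarithmic slowdown. Moreover, the basis found is \emph{weakly fundamental}, meaning that in some ordering no cycle is covered by its predecessors.

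Their proof (which we describe from its arXiv version) is the only earlier one that we know. It analyzes a greedy algorithm that repeatedly takes the shortest rooted cycle having an uncovered edge. The difficulty is to show that this algorithm does not run out of uncovered edges before it has a whole basis. To do so they prove that each cycle adds only one ear, by examining how the two augmenting paths of Suurballe's disjoint paths algorithm~\cite{Suu-Nw-74} overlap each other and the earlier cycles. That argument needs all paths and cycles to have distinct weights. The assumption is then removed by a random perturbation, or by a data structure for comparing sets of edges.

\paragraph{New results.}
We choose one cycle for each edge outside a spanning tree, so that the number of cycles is correct from the start. This leads to the following results:
\begin{itemize}
\item Our main result is a new proof of the theorem above, including its weak fundamentality and its time bound (\autoref{thm:main}). The correctness argument uses no ear decompositions, no properties of augmenting paths, and no assumption of distinct weights. Ties are broken by one integer counter, so the $O(mn+n^2\log n)$ bound becomes deterministic. Zero weights are also allowed.
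\item Because the argument does not depend on how the cycles are computed, we can also obtain them all from one call to an algorithm of Suurballe and Tarjan~\cite{SuuTar-Nw-84}. In Appendix~\ref{sec:faster} we show that this takes time $O(m\log n+L)$, where $L\le mn$ is the total number of edges in the output cycles. The proof of the main result does not use this improvement.
\end{itemize}

In comparison, for unrooted cycle bases, Horton's polynomial-time algorithm~\cite{Hor-SJC-87} uses shortest paths from every vertex to generate candidate cycles and then tests them for independence; see~\cite{KavLieMeh-CSR-09} for a survey. Splitting a cycle along a shortest path, as we do in \autoref{lem:split}, is Horton's technique. A shortcut toward the root also appears in~\cite{EppMcCPar-JGAA-17}, as do the idea of taking a shortest rooted cycle through each edge and a tie-breaking preference for cycles with few uncovered edges. Indexing short loops by the edges outside a single shortest path tree is the method of Erickson and Whittlesey~\cite{EriWhi-SODA-05} for loops through a basepoint on a surface, whose analysis was simplified by Colin de Verdi\`ere~\cite{Col-ESA-10}. Their loops may retrace edges, and each needs only one non-tree edge. A rooted cycle must be simple and may need many. The new observation here is that the incidence matrix between cycles and non-tree edges is nevertheless triangular.

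\section{Preliminaries}

Let $G$ be a simple undirected graph with nonnegative edge weights $w$ and root edge $e=t_1t_2$. Cycles are always simple, and a cycle is \emph{rooted} if $e$ is one of its edges. The weight of a path or cycle is the total weight of its edges, and the weight of a basis is the total weight of its cycles. We assume that sums of weights can be added, subtracted, and compared exactly in constant time.

We add edge sets by symmetric difference. The cycles then span a vector space over $\mathbb{F}_2$, the \emph{cycle space}. Every rooted cycle lies in the block (biconnected component) containing~$e$. A rooted cycle basis can therefore exist only if that block contains all cycles of $G$, in which case the rest of the graph can be discarded. This can be tested in linear time, so from now on we assume that $G$ is biconnected and $n\ge 3$. By Menger's theorem, every edge of $G$ then lies on a rooted cycle.

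A spanning tree $T$ leaves $k=m-n+1$ \emph{non-tree edges}. We use the standard fact that restriction to these edges is an isomorphism from the cycle space to $\mathbb{F}_2^k$~\cite{KavLieMeh-CSR-09}. Thus a cycle basis has $k$ cycles, and $k$ cycles form a basis exactly when their $k\times k$ \emph{incidence matrix}, with a row for each cycle and a column for each non-tree edge, is nonsingular over $\mathbb{F}_2$.

\section{Finding a minimum weight basis from one tree}

Our algorithm has three steps:
\begin{enumerate}
\item Find any shortest path tree $T$ of $G$ with source $t_1$.
\item Give each edge $a$ the \emph{cost} $c(a)=(w(a),0)$ if $a\in T$, and $c(a)=(w(a),1)$ otherwise. Costs are added coordinatewise and compared lexicographically.
\item For each non-tree edge $f$, output any cheapest rooted cycle $C_f$ containing~$f$.
\end{enumerate}
Here and below, ``cheap'' refers to cost and ``short'' to weight. So $C_f$ is a shortest rooted cycle through $f$ and, subject to that, has as few non-tree edges as possible. Any remaining ties may be resolved arbitrarily, and it does not matter whether $e$ belongs to~$T$.

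\subsection{Splitting a cycle}

\begin{lemma}
\label{lem:split}
Let $C$ be a cycle through $t_1$ containing two distinct non-tree edges $f$ and~$g$. Then $C$ is the sum of two cycles, one containing $f$ and the other containing $g$, that are both strictly cheaper than~$C$.
\end{lemma}

\begin{proof}
Deleting $f$ and $g$ from $C$ leaves two paths $X$ and $Y$, possibly single vertices, with $t_1\in Y$. Starting at any vertex of $X$, follow $T$ toward $t_1$ until first reaching a vertex $y$ of~$Y$. Let $x$ be the last vertex of $X$ visited on the way, and let $P$ be the tree path from $x$ to~$y$. No interior vertex of $P$ lies on~$C$. No edge of $P$ does either, because the only edges of $C$ between $X$ and $Y$ are the non-tree edges $f$ and~$g$.

The vertices $x$ and $y$ divide $C$ into a path $Q_f$ containing $f$ and a path $Q_g$ containing~$g$. Hence $Q_f\cup P$ and $Q_g\cup P$ are cycles whose sum is~$C$. As part of a shortest path to $t_1$, the path $P$ weighs no more than either $Q_f$ or $Q_g$, and unlike them it has no non-tree edge. It is therefore strictly cheaper than each of them, and replacing either one by $P$ lowers the cost of~$C$.
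\end{proof}

\begin{corollary}
\label{cor:order}
If $C_f$ contains a non-tree edge $g\ne f$, then $c(C_g)<c(C_f)$.
\end{corollary}

\begin{proof}
Split $C_f$ by \autoref{lem:split}. One of the two cheaper cycles contains $e$, because their sum does. It cannot be the one through $f$, by the choice of~$C_f$. So the one through $g$ is rooted, and $C_g$ costs no more than it.
\end{proof}

\subsection{From a triangular matrix to an optimal basis}

\begin{lemma}
\label{lem:optimal}
The cycles $C_f$ form a weakly fundamental cycle basis, which has minimum weight among all rooted cycle bases.
\end{lemma}

\begin{proof}
Sort the non-tree edges $f$ in nondecreasing order of $c(C_f)$. Each $f$ belongs to $C_f$ and, by \autoref{cor:order}, to no earlier cycle. The incidence matrix is thus triangular with ones on its diagonal, and the cycles form a weakly fundamental basis.

Now let $\mathcal{B}$ be any rooted cycle basis. Its incidence matrix is nonsingular, so some term in the permutation expansion of the determinant is nonzero. This term matches the non-tree edges $f$ one-to-one with cycles $B_f\in\mathcal{B}$ such that $f\in B_f$. Each $B_f$ is a rooted cycle through $f$, so $w(C_f)\le w(B_f)$. Summing over $f$ shows that our basis weighs no more than~$\mathcal{B}$.
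\end{proof}

\begin{theorem}
\label{thm:main}
Every biconnected rooted graph with nonnegative edge weights has a minimum weight rooted cycle basis that is weakly fundamental. Such a basis can be constructed deterministically in time $O(mn+n^2\log n)$.
\end{theorem}

\begin{proof}
The algorithm is correct by \autoref{lem:optimal}. Its first two steps take time $O(m+n\log n)$ using Dijkstra's algorithm with Fibonacci heaps~\cite{FreTar-JACM-87}. The third is a standard disjoint paths computation, which takes time $O(mn+n^2\log n)$ by \autoref{lem:compute} in Appendix~\ref{sec:suurballe}. Sorting the cycles by cost gives their weakly fundamental ordering in $O(m\log n)$ additional time.
\end{proof}

The ear structure on which the earlier proof was built can now be recovered by counting. Start from $e$ and add the basis cycles in sorted order. The new edges of each cycle form one or more \emph{ears}, paths that meet the previous subgraph only at their two endpoints. Each ear increases the number of edges minus the number of vertices by one, and this quantity goes from $-1$ to $m-n$. So the $k$ cycles contribute $k$ ears in all, exactly one apiece.

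{\raggedright
}

\appendix

\section{Computing the cycles}
\label{sec:suurballe}

We compute the cycles $C_f$ by Suurballe's algorithm~\cite{Suu-Nw-74}, sharing shortest path computations between edges as in~\cite{EppMcCPar-JGAA-17}. The method is not new, but we include a proof to keep the paper self-contained.

A cost $(a,b)$ behaves like the real number $a+\varepsilon b$ for sufficiently small $\varepsilon>0$. An algorithm that only adds, subtracts, and compares costs, such as Dijkstra's, can therefore run directly on the pairs with constant overhead. No value of $\varepsilon$ needs to be chosen.

\begin{lemma}
\label{lem:compute}
Cheapest rooted cycles $C_f$ for all non-tree edges $f$ can be found deterministically in total time $O(mn+n^2\log n)$.
\end{lemma}

\begin{proof}
If $e\notin T$, we take $C_e$ to be $e$ together with the tree path from $t_1$ to~$t_2$. For $f=uv\ne e$, the rooted cycles through $f$ are obtained by adding $e$ and $f$ to two vertex-disjoint paths, possibly of length zero, from $\{t_1,t_2\}$ to $\{u,v\}$.

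Form a directed graph $H$ by replacing each vertex $x$ of $G$ with a zero-cost arc $x^-\to x^+$, and each edge $xy$ with arcs $x^+\to y^-$ and $y^+\to x^-$ of cost $c(xy)$. Add a source $s$ with zero-cost arcs to $t_1^-$ and~$t_2^-$. Finding $C_f$ then amounts to finding a cheapest pair of arc-disjoint paths in $H$, from $s$ to $u^+$ and from $s$ to~$v^+$.

Use Dijkstra's algorithm to find the cost $d(p)$ of a cheapest path from $s$ to each vertex $p$ of $H$, and let $P_u$ be such a path to~$u^+$. Add $d(p)-d(q)$ to the cost of each arc $p\to q$. This changes the costs of all pairs of paths to $u^+$ and $v^+$ by the same amount. The new arc costs are nonnegative, and are zero on~$P_u$. Let $H_u$ be $H$ with the arcs of $P_u$ reversed, keeping their names and their zero costs.

Call a set $F$ of arcs of $H$ a \emph{flow} if its outdegree minus indegree is $2$ at $s$, $-1$ at each of $u^+$ and $v^+$, and $0$ elsewhere. Every pair of arc-disjoint paths to $u^+$ and $v^+$ is a flow. Conversely, following the arcs of a flow from $s$ gives such a pair, of no greater cost. The map $F\mapsto F\mathbin{\triangle}P_u$ is a cost-preserving bijection from flows to the arc sets of $H_u$ whose outdegree minus indegree is $1$ at $s$, $-1$ at $v^+$, and $0$ elsewhere. Every set of the latter kind contains a path from $s$ to~$v^+$, and every such path is a set of this kind. Hence, if $Q$ is a cheapest path from $s$ to $v^+$ in $H_u$, then $Q\mathbin{\triangle}P_u$ is a cheapest flow. It has $O(n)$ arcs, and we can read off $C_f$ from it in $O(n)$ time.

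Since $H_u$ does not depend on $v$, one run of Dijkstra's algorithm in $H_u$ serves all edges incident to~$u$. In total we make at most $n+1$ runs, each taking time $O(m+n\log n)$, and spend $O(n)$ further time per cycle.
\end{proof}

\section{Making the algorithm faster}
\label{sec:faster}

The separate runs of Dijkstra's algorithm can be avoided by using the following result. Its applicability to pairs of paths with two different destinations is noted by Yang and Zheng~\cite{YanZhe-TAMC-06}.

\begin{lemma}[Suurballe and Tarjan~\cite{SuuTar-Nw-84}]
\label{lem:all-sinks}
Suppose we are given a directed graph with $N$ vertices, $M\ge N$ arcs of nonnegative cost, and a source~$s$. In deterministic time $O(M\log N)$ one can build an implicit representation of a cheapest pair of arc-disjoint paths from $s$ to each vertex for which such a pair exists. Any of these pairs can then be listed in constant time per arc. Costs are only added, subtracted, and compared.
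\end{lemma}

\begin{theorem}
A basis as in \autoref{thm:main} can be constructed deterministically in time $O(m\log n+L)$, where $L$ is the total number of edges in its cycles. In particular, the time is $O(mn)$.
\end{theorem}

\begin{proof}
Take the graph $H$ from the proof of \autoref{lem:compute}, with its original costs. For each non-tree edge $f=uv\ne e$, add a vertex $z_f$ with zero-cost arcs from $u^+$ and~$v^+$. A cheapest pair of arc-disjoint paths from $s$ to $z_f$ gives a cycle $C_f$, and has $O(|C_f|)$ arcs. The enlarged graph has $O(m)$ vertices and arcs, so \autoref{lem:all-sinks} lists all of these cycles in time $O(m\log n+L)$. Finding $T$, forming $C_e$ if $e\notin T$, and sorting the cycles also fit within this bound. Correctness follows from \autoref{lem:optimal}.
\end{proof}

The $O(mn)$ bound is optimal in the worst case for algorithms that list their cycles explicitly, because there are graphs in which every rooted cycle basis has $L=\Omega(mn)$~\cite{EppMcCPar-JGAA-17}.

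\end{document}
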